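\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\uod}{\mathrm{od}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof of Self-Adjointness\\ for Massless Nelson-Type Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a nonrelativistic particle is coupled linearly to a Bose field, the
interaction may be too singular to be a perturbation of the free operator.
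Interior-boundary conditions describe the Hamiltonian of such a model, and its
domain, without cutoffs. J.~Schmidt proved that the resulting operator is
self-adjoint and bounded from below for a class of models containing the
massless Nelson model. We give a short, self-contained proof of this theorem.
With a suitable weight on Fock space, all the required operator bounds follow
from the Cauchy--Schwarz inequality and one elementary integral estimate. The
proof also covers more singular interactions than the original one.
\end{abstract}

\section{Introduction}

This note concerns the direct construction of Hamiltonians for a
nonrelativistic particle that emits and absorbs bosons. In the models we
consider, the coupling decays so slowly at large momenta that the interaction
is neither an operator nor a form perturbation of the free operator $L$.
Nelson~\cite{Ne64} overcame this ultraviolet problem, in the model named after
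him, by introducing a cutoff, subtracting a divergent constant and passing to
the limit. He asked for a direct description of the limit, and whether its
domain meets $D(L^{1/2})$ only in zero. Griesemer and W\"unsch~\cite{GW18}
answered the second question affirmatively.

For massive bosons the direct description was found by Lampart and
Schmidt~\cite{LS19}, who used an abstract form of the \emph{interior-boundary
conditions} of Teufel and Tumulka~\cite{TT}. They wrote the Hamiltonian as
$(1-G)^*L(1-G)+T$, with explicit operators $G$ and $T$, and treated $T$ as a
perturbation. Their argument needs the boson number to be bounded by $L$,
which is false for massless bosons.

Schmidt~\cite{Sch21} removed this restriction, and it is his main theorem that
we reprove. His proof takes two bounds on $T$ from~\cite{LS19,Sch19}. These
involve fractional powers of $L$ and of the field energy $\Omega$. It then
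establishes mapping properties of $G$ in both scales, and finally optimises
several exponents to make the estimates compatible. Lampart~\cite{La21} gave a
more compact version of this argument for the Nelson model itself, at fixed
total momentum. Posilicano~\cite{Po20,Po23} developed an abstract theory of
such operators, in which the relative bound on $T$ is a hypothesis. Stronger
singularities are treated in~\cite{La23}, with a modified domain, for massive
bosons whose dispersion grows like that of the particle.

We keep the decomposition of~\cite{LS19}, and the idea from~\cite{Sch21} of
inverting $1-G$ on a weighted space at a large spectral parameter. Weighted
Cauchy--Schwarz inequalities are also the basic tool
of~\cite{LS19,Sch19,Sch21,La21}, and their use for $T$ comes from the theory
of point interactions, see~\cite{MS17}. What we change is the weight. We
replace the powers of $\Omega$ by $\ud\Gamma(w)$, where $w$ is a lower bound
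for the dispersion that grows at most like $\abs{k}^{2/3}$. Pointwise
inequalities then reduce the bounds on $G$ and on both parts of $T$ to the
same integral. There are no exponents to optimise and no parameter ranges to
distinguish. Apart from elementary Hilbert space theory, the only result we
quote is the Kato--Rellich theorem.

\section{The Model}\label{sec:model}

We recall the definitions of~\cite{Sch21}, in a notation suited to our
estimates. The Hilbert space is
\[
\hilb:=\bigoplus_{n=0}^\infty L^2(\R^3)\otimes L^2_{\mathrm{sym}}(\R^{3n}).
\]
Its elements are functions of configurations $X=(p,k_1,\dots,k_n)$, where $p$
is the momentum of the particle and the $k_j$ are those of the bosons.
Integrals over $X$ include the sum over $n$. The configurations obtained from
$X$ by emission and absorption of a boson are written
\[
Xk:=(p-k,k_1,\dots,k_n,k),\qquad
X_j:=(p+k_j,k_1,\dots,k_{j-1},k_{j+1},\dots,k_n).
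\]
Note that $Xkq$ and $Xqk$ differ only in the order of the bosons. We identify
functions of $X$ that are symmetric in the $k_j$ with the corresponding
multiplication operators.

Let $0\le\omega\in L^\infty_{\mathrm{loc}}(\R^3)$ be the dispersion relation
and $v\in L^2_{\mathrm{loc}}(\R^3)\setminus L^2(\R^3)$ the form factor. Put
$\Omega:=\ud\Gamma(\omega)=\sum_j\omega(k_j)$, $L:=p^2+\Omega$ and
$L_\mu:=L+\mu$ for $\mu>0$. The formal Hamiltonian is $L+a(V)+a^*(V)$, where
for $\psi\in D(L)$
\[
a(V)\psi(X):=\int\overline{v(k)}\,a_k\psi(X)\,\ud k,\qquad
a_k\psi(X):=\sqrt{n+1}\,\psi(Xk).
\]
Under the assumptions of Section~\ref{sec:thm}, $a(V)$ is bounded from $D(L)$
to $\hilb$ (Lemma~\ref{lem:G}). Hence $G_\mu:=-(a(V)L_\mu^{-1})^*$ is bounded.
The vacuum component of $G_\mu\psi$ is zero, and for $n\ge1$
\begin{equation}\label{eq:G}
G_\mu\psi(X)=-\frac{1}{\sqrt n\,L_\mu(X)}\sum_{j=1}^n v(k_j)\psi(X_j).
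\end{equation}
By the resolvent identity, $G_\mu-G_\lambda=(\lambda-\mu)L_\mu^{-1}G_\lambda$
has its range in $D(L)$. The space
\[
\dom:=\{\psi\in\hilb \mid (1-G_\mu)\psi\in D(L)\}
\]
is therefore the same for all $\mu>0$.

Applying $a(V)$ formally to~\eqref{eq:G} produces one divergent integral.
After subtraction of a constant counterterm one obtains
$T^\mu:=T^\mu_\ud+T^\mu_\uod$, with\footnote{The denominators are evaluated at
the particle momentum after emission, as the composition $a(V)G_\mu$ requires.
This shift is written out in~\cite{Sch19} but is not displayed in the
corresponding formulas of~\cite{Sch21}.}
\begin{align}
T^\mu_\ud\psi(X)&:=-I_\mu(X)\psi(X),\qquad
I_\mu(X):=\int\Big(\frac{\abs{v(k)}^2}{L_\mu(Xk)}
 -\frac{\abs{v(k)}^2}{k^2+\omega(k)}\Big)\ud k,\label{eq:Td}\\
T^\mu_\uod\psi(X)&:=-\sum_{j=1}^n\int
 \frac{v(k_j)\overline{v(q)}}{L_\mu(Xq)}\,\psi(X_jq)\,\ud q.\label{eq:Tod}
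\end{align}
The integral $I_\mu$ converges absolutely (Lemma~\ref{lem:Td}). Let $D(T)$ be
the set of $\psi\in\hilb$ for which~\eqref{eq:Tod} converges absolutely almost
everywhere and $T^\mu\psi\in\hilb$. The annihilation operator is extended to
$\dom\cap D(T)$ by
\begin{equation}\label{eq:A}
A\psi:=a(V)(1-G_\mu)\psi+T^\mu\psi .
\end{equation}
Neither $D(T)$ nor $A$ depends on $\mu$. Indeed, $L_\mu/L_\lambda$ is bounded
above and below, and the counterterm cancels in the difference
$(T^\mu-T^\lambda)\psi=a(V)(G_\mu-G_\lambda)\psi\in\hilb$.

The restriction $S:=L|_{\ker a(V)}$ is densely defined
(cf.~\cite[Lem.~2.2]{LS19}). To see this, note that $g\mapsto\int\bar vg$ is
an unbounded functional on the compactly supported functions in $L^2(\R^3)$,
since $v\notin L^2$. Its kernel is thus dense. For $g$ in this kernel and
compactly supported $f\in L^2(\R^3)$, the $n$-boson function
$f(p+k_1+\dots+k_n)\,g(k_1)\cdots g(k_n)$ lies in $D(L)$ and is annihilated by
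$a(V)$. By polarisation, these functions span a dense subspace of $\hilb$.

The Hamiltonian is defined as
\[
H:=S^*+A .
\]
For $\phi\in\ker a(V)$ we have
$\langle L_\mu\phi,G_\mu\psi\rangle=-\langle a(V)\phi,\psi\rangle=0$, which
means $(S^*+\mu)G_\mu\psi=0$. So $\dom\subset D(S^*)$, and
$S^*+\mu=L_\mu(1-G_\mu)$ on $\dom$. Inserting $a(V)=-G_\mu^*L_\mu$
in~\eqref{eq:A}, we find that on $\dom\cap D(T)$, for every $\mu>0$,
\begin{equation}\label{eq:H}
H=H_0^\mu+T^\mu-\mu,\qquad H_0^\mu:=(1-G_\mu^*)L_\mu(1-G_\mu).
\end{equation}

\section{Assumptions and Theorem}\label{sec:thm}

\begin{cond}\label{cond}
The functions $v\notin L^2(\R^3)$ and
$\omega\in L^\infty_{\mathrm{loc}}(\R^3)$ satisfy
$\abs{v(k)}\le\abs{k}^{-\alpha}$ and $\omega(k)\ge\abs{k}^\beta$, where
$\beta\in(0,2]$ and $D:=1-2\alpha$ obey
\[
0\le D<\min(\beta,2/3),\qquad (\beta,D)\ne(2,0).
\]
\end{cond}

The Nelson model, with or without mass, has $(\beta,D)=(1,0)$.

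\begin{thm}\label{thm}
Under Condition~\ref{cond} we have $\dom\subset D(T)$, and
$H=(L|_{\ker a(V)})^*+A$ with domain $\dom$ is self-adjoint and bounded from
below.
\end{thm}

\begin{rem}
This contains the main theorem of~\cite{Sch21}. There one assumes
$\abs{v(k)}\ge c(1+\abs{k}^\alpha)^{-1}$, which implies $v\notin L^2$, and an
upper bound on $\omega$ that we do not need. For $\beta=2$ the range
$0<D<2/3$ is the same as ours. For $\beta<2$ the requirement in~\cite{Sch21}
is $0\le D<b(\beta)$, with
\[
b(\beta)=\begin{cases}
\beta^2/2 & 0<\beta<2(\sqrt2-1),\\
2\beta/(\beta+4) & 2(\sqrt2-1)\le\beta<\sqrt5-1,\\
(\beta^2-2\beta+2)/(\beta+1) & \sqrt5-1\le\beta<2.
\end{cases}
\]
In each case $b(\beta)<\min(\beta,2/3)$. This is immediate in the first two,
and in the third $b(\beta)-2/3=(3\beta-2)(\beta-2)/(3\beta+3)<0$. Our range is
thus strictly larger for every $\beta<2$. For $\beta=1$, for example, $D<2/5$
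becomes $D<2/3$.
\end{rem}

\section{Constructing the Hamiltonian}

From now on Condition~\ref{cond} holds and $\mu\ge1$. We set
$\gamma:=\min(\beta,2/3)$ and introduce the weights
\[
w(k):=\min(\abs{k}^\beta,\abs{k}^\gamma),\qquad
W(X):=1+\sum_{j=1}^n w(k_j),\qquad M:=W+L_\mu^{\gamma/2}.
\]
We will show that, for large $\mu$, both $G_\mu:D(M)\to D(M)$ and, up to a
bounded term, $T^\mu:D(M)\to\hilb$ are small.

Since $w\le\omega$, we have $1\le W\le L_\mu$ and $M\le2L_\mu$. Since
$w(k)\le\abs{p}^\gamma+\abs{p-k}^\gamma
\le L_\mu(X)^{\gamma/2}+L_\mu(Xk)^{\gamma/2}$, we also have
\begin{equation}\label{eq:M}
M(Xk)=W(X)+w(k)+L_\mu(Xk)^{\gamma/2}\le M(X)+2L_\mu(Xk)^{\gamma/2}.
\end{equation}
Finally, a translation in $p$ and the symmetry of $\phi\in\hilb$ give
\begin{equation}\label{eq:count}
\iint\frac{w(k)}{W(Xk)}\abs{a_k\phi(X)}^2\,\ud k\,\ud X
=\int\frac{W(X)-1}{W(X)}\abs{\phi(X)}^2\,\ud X\le\norm{\phi}^2 .
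\end{equation}

\subsection{Mapping Properties of \texorpdfstring{$G_\mu$}{G}}

The following lemma is the only integral estimate in the proof. Define
\[
\nu(X,k):=\frac{\abs{v(k)}^2}{w(k)L_\mu(Xk)},\qquad
r(X,k):=\frac{1+w(k)}{L_\mu(Xk)^{\gamma/2}},\qquad
\rho:=\nu\cdot(r^{-1}+1+r).
\]

\begin{lem}\label{lem:int}
The number $\eps_\mu:=\sup_X\int\rho(X,k)\,\ud k$ is finite, and
$\eps_\mu\to0$ as $\mu\to\infty$.
\end{lem}

\begin{proof}
Fix $j\in\{-1,0,1\}$. As $L_\mu(Xk)\ge(p-k)^2+\mu$, we have
$\nu r^j\le f(k)h_\mu(p-k)$ with
\[
f(k):=\abs{k}^{D-1}\frac{(1+w(k))^j}{w(k)},\qquad
h_\mu(k):=(k^2+\mu)^{-1-j\gamma/2}.
\]
Both functions are non-increasing in $\abs{k}$. Evaluating both at the shorter
of the vectors $k$ and $p-k$ gives
$f(k)h_\mu(p-k)\le(fh_\mu)(k)+(fh_\mu)(p-k)$. Hence
$\int\nu r^j\,\ud k\le2\int fh_\mu\,\ud k$ for every $X$. Moreover,
\[
f(k)h_\mu(k)\le\begin{cases}
2\abs{k}^{D-1-\beta} & \abs{k}\le1,\\
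2\abs{k}^{D-3-\gamma} & \abs{k}\ge1.
\end{cases}
\]
The right side is integrable on $\R^3$, because $\beta-D<2$ and $D<\gamma$.
Since $h_\mu\to0$ pointwise, dominated convergence applies.
\end{proof}

\begin{lem}\label{lem:G}
The operator $a(V)L_\mu^{-1}$ is bounded and $\norm{G_\mu}^2\le\eps_\mu$.
Moreover, $G_\mu$ maps $D(M)$ into itself, with
$\norm{MG_\mu\psi}^2\le8\eps_\mu\norm{M\psi}^2$.
\end{lem}

\begin{proof}
Let $F=1$ or $F=M$. By the Cauchy--Schwarz inequality and~\eqref{eq:count},
\begin{multline}\label{eq:CS}
\Big(\iint\frac{\abs{v(k)}F(Xk)}{L_\mu(Xk)}\,
 \abs{a_k\phi(X)}\,\abs{\psi(X)}\,\ud k\,\ud X\Big)^2\\
\le\norm{\phi}^2\iint\nu(X,k)\,\frac{W(Xk)F(Xk)^2}{L_\mu(Xk)}\,
 \abs{\psi(X)}^2\,\ud k\,\ud X .
\end{multline}
For $F=1$ the right side is at most $\eps_\mu\norm{\phi}^2\norm{\psi}^2$,
because $W\le L_\mu$. So the integral defining $a(V)L_\mu^{-1}\phi$ converges
absolutely almost everywhere, and the first claim follows.

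For $F=M$ we use~\eqref{eq:M} and $W\le L_\mu$, and then
$W(Xk)\le M(X)^2(1+w(k))$ and $\gamma-1\le-\gamma/2$:
\begin{equation}\label{eq:twothirds}
\frac{W(Xk)M(Xk)^2}{L_\mu(Xk)}
\le2M(X)^2+8W(Xk)L_\mu(Xk)^{\gamma-1}
\le M(X)^2\big(2+8r(X,k)\big).
\end{equation}
Thus~\eqref{eq:CS} gives
$\abs{\langle M\phi,G_\mu\psi\rangle}^2
\le8\eps_\mu\norm{\phi}^2\norm{M\psi}^2$ for $\phi,\psi\in D(M)$. This is the
second claim, as $M$ is self-adjoint.
\end{proof}

\subsection{The Domain \texorpdfstring{$\dom$}{D}}

\begin{cor}\label{cor}
If $\eps_\mu\le1/64$, then $H_0^\mu$ is self-adjoint and positive on $\dom$.
Furthermore $\dom\subset D(M)$, and $\norm{M\psi}\le8\norm{H_0^\mu\psi}$ for
all $\psi\in\dom$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:G}, $G_\mu$ has norm at most $1/2$ on $\hilb$, and also on
$D(M)$ with the norm $\norm{M\,\cdot\,}$. On both spaces the Neumann series
inverts $1-G_\mu$, and the inverse has norm at most $2$. So $H_0^\mu$, with
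domain $\dom=(1-G_\mu)^{-1}D(L)$, is the inverse of the bounded, positive,
injective operator $(1-G_\mu)^{-1}L_\mu^{-1}(1-G_\mu^*)^{-1}$. It is therefore
self-adjoint and positive. From $D(L)\subset D(M)$ we get $\dom\subset D(M)$,
and
\[
\norm{M\psi}\le2\norm{M(1-G_\mu)\psi}\le4\norm{L_\mu(1-G_\mu)\psi}
\le8\norm{H_0^\mu\psi}.\qedhere
\]
\end{proof}

\subsection{Self-Adjointness: Proof of Theorem~\ref{thm}}

It remains to bound the two parts of $T^\mu$ by $M$.

\begin{lem}\label{lem:Td}
The integral $I_\mu$ converges absolutely, and
$\abs{I_\mu}\le\eps_\mu(6L_\mu^{\gamma/2}+\mu)$.
\end{lem}

\begin{proof}
Let $O$ be the configuration with $p=0$ and no bosons. Put $E:=L_\mu(X)$,
$E_1:=L_\mu(Xk)$ and $E_0:=L_\mu(Ok)=k^2+\omega(k)+\mu$. If
$\abs{k}\ge\sqrt E$, then
$\abs{E_1-E_0}=\abs{L(X)-2p\cdot k}\le3\sqrt E\,\abs{k}$. Since $E_0\ge k^2$,
it follows that for all $k\neq0$
\[
\frac{\abs{E_1-E_0}}{E_1+E_0}\le3\min\Big(1,\frac{\sqrt E}{\abs{k}}\Big)
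\le\frac{3E^{\gamma/2}}{\abs{k}^\gamma}\le\frac{3E^{\gamma/2}}{w(k)}.
\]
Together with $E_0-\mu\ge w(k)$, this bounds the integrand in~\eqref{eq:Td}:
\begin{align*}
\Big\lvert\frac{\abs{v}^2}{E_1}-\frac{\abs{v}^2}{E_0-\mu}\Big\rvert
&\le\frac{\abs{E_1-E_0}}{E_1+E_0}
 \Big(\frac{\abs{v}^2}{E_1}+\frac{\abs{v}^2}{E_0}\Big)
 +\frac{\mu\abs{v}^2}{(E_0-\mu)E_0}\\
&\le3E^{\gamma/2}\big(\nu(X,k)+\nu(O,k)\big)+\mu\,\nu(O,k).
\end{align*}
Now integrate over $k$ and use $\nu\le\rho$.
\end{proof}

\begin{lem}\label{lem:Tod}
For $\psi\in D(W)$ the integrals~\eqref{eq:Tod} converge absolutely almost
everywhere, and $\norm{T^\mu_\uod\psi}\le\eps_\mu\norm{W\psi}$. The operator
$T^\mu_\uod$ is symmetric on $D(W)$.
\end{lem}

\begin{proof}
Pair~\eqref{eq:Tod} with $\phi\in\hilb$. By symmetry the $n$ terms contribute
equally. Taking $X_n$ and $k_n$ as new variables, called $X$ and $k$, we
obtain, subject to absolute convergence,
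\begin{equation}\label{eq:form}
\langle\phi,T^\mu_\uod\psi\rangle
=-\iiint\frac{v(k)\overline{v(q)}}{L_\mu(Xkq)}\,
 \overline{a_k\phi(X)}\,a_q\psi(X)\,\ud k\,\ud q\,\ud X .
\end{equation}
Because $L_\mu(Xkq)=L_\mu(Xqk)$, we have
\[
\frac{W(Xk)}{W(Xq)}\le1+\frac{1+w(k)}{1+w(q)}=1+\frac{r(Xq,k)}{r(Xk,q)}
\le\big(1+r(Xk,q)^{-1}\big)\big(1+r(Xq,k)\big),
\]
and consequently
\begin{align*}
\frac{\abs{v(k)}^2\abs{v(q)}^2}{L_\mu(Xkq)^2}
&=w(k)\,\nu(Xk,q)\cdot w(q)\,\nu(Xq,k)\\
&\le\Big[\frac{w(k)}{W(Xk)}\,\rho(Xk,q)\Big]\cdot
 \Big[w(q)W(Xq)\,\rho(Xq,k)\Big].
\end{align*}
Apply the Cauchy--Schwarz inequality, grouping the first bracket with
$\abs{a_k\phi}^2$ and the second with $\abs{a_q\psi}^2$. Integrate $\rho$ over
$q$ in the first factor and over $k$ in the second. Then~\eqref{eq:count},
used for $\phi$ and for $W\psi$, gives
\[
\iiint\frac{\abs{v(k)v(q)}}{L_\mu(Xkq)}\,\abs{a_k\phi(X)}\,\abs{a_q\psi(X)}
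\,\ud k\,\ud q\,\ud X\le\eps_\mu\norm{\phi}\,\norm{W\psi}.
\]
As $\phi$ is arbitrary, the Fubini--Tonelli theorem yields the absolute
convergence, formula~\eqref{eq:form} and the norm bound. Exchanging $k$ and
$q$ in~\eqref{eq:form} shows the symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemma~\ref{lem:int} we can fix $\mu$ with $\eps_\mu\le1/64$. Since $I_\mu$
is real, Lemmas~\ref{lem:Td} and~\ref{lem:Tod} show that $D(M)\subset D(T)$
and that $T^\mu$ is symmetric on $D(M)$. Together with Corollary~\ref{cor}
they give $\dom\subset D(T)$ and, for $\psi\in\dom$,
\[
\norm{T^\mu\psi}\le7\eps_\mu\norm{M\psi}+\mu\eps_\mu\norm{\psi}
\le\tfrac78\norm{H_0^\mu\psi}+\mu\norm{\psi}.
\]
The Kato--Rellich theorem~\cite[Thm.~X.12]{RS2} states that a self-adjoint
operator that is bounded from below keeps both properties, on the same domain,
under a symmetric perturbation with relative bound less than one. Applying it
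to~\eqref{eq:H} completes the proof.
\end{proof}

\section{Concluding Remarks}

Each restriction on $(\beta,D)$ has a visible origin. The inequality
$\beta-D<2$, which excludes the point $(2,0)$, is integrability at $k=0$ in
Lemma~\ref{lem:int}. The inequality $D<\gamma$ is integrability at infinity.
We need $\gamma\le\beta$ so that $w$ can grow like $\abs{k}^\gamma$ and still
stay below $\omega$, and we need $\gamma\le2/3$ in~\eqref{eq:twothirds}.

The case distinctions of~\cite{Sch21} disappear for the following reason. In a
weight $\Omega^\eta$, one exponent governs both the growth in the number of
bosons and the growth in the momentum of a single boson. The bound on
$T^\mu_\uod$ needs the former to be large, while invariance under $G_\mu$
needs the latter to be small. The weight $W$ separates the two: it is additive
in the bosons, but grows only like $\abs{k}^\gamma$ in each momentum. It does
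not have to be infinitesimally $L$-bounded, since $\eps_\mu$ supplies the
smallness.

We have dealt only with the self-adjointness theorem of~\cite{Sch21}. That
article also determines which powers of $L$ and $\Omega$ are defined on
$\dom$, and it outlines the convergence of the Hamiltonians with cutoff.
Neither statement is used or reproved here.

\end{document}
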